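\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dir}{\mathscr{E}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\jm}{\langle m\rangle}
\DeclareMathOperator{\tr}{tr}

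\title[Non-equilibrium fluctuations for a superdiffusive chain]{Non-equilibrium energy fluctuations for a superdiffusive chain of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The harmonic chain with random exchanges of momenta is a basic model of anomalous heat conduction. In the time scale $N^{3/2}$, its mean energy follows a $3/4$-fractional heat equation. We prove the corresponding central limit theorem out of equilibrium. The energy fluctuation field converges to a generalized Ornstein--Uhlenbeck process whose noise is an explicit non-local functional of the temperature profile, different from the one suggested by local equilibrium. We deduce a formula for the long-range energy correlations, which are positive. The proof uses no pointwise estimate on the four-point functions of the chain. It rests on a moment estimate for quadratic observables that is propagated by the dynamics.
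\end{abstract}

\maketitle

\section{Introduction}

Heat conduction is anomalous in one-dimensional systems that conserve momentum. Long sound waves are weakly damped, they carry energy over macroscopic distances, and Fourier's law fails \cite{LLP,Spohn14}. For diffusive systems, a simple rule predicts the fluctuations around the macroscopic equation, even far from equilibrium: linearize the equation, and add a white noise whose strength is the equilibrium mobility at the local value of the profile \cite{Spohn91}. This rule accounts for the long-range correlations of non-equilibrium states \cite{Spohn83}. Finding its counterpart for an anomalous conductor requires a derivation from the microscopic dynamics.

\medskip

The standard model for rigorous work on anomalous conduction is the harmonic chain perturbed by a local noise that conserves energy and momentum \cite{BBO,LMP}. Jara, Komorowski and Olla \cite{JKO} proved that its \emph{mean} energy follows a fractional heat equation in the time scale $N^{3/2}$, see also \cite{KO}. Fluctuations have been studied \emph{in equilibrium}. The space-time covariance of the energy is computed in \cite{JKO} and, for a closely related chain, by Bernardin, Gon\c{c}alves and Jara \cite{BGJ16}. Convergence to stationary Ornstein--Uhlenbeck processes is proved for chains of the latter type in \cite{BGJ18,BGJS}. A fluctuating fractional equation for the open chain, and a conjecture on its correlations, are proposed on heuristic grounds in \cite{KBSKD}. A fractional macroscopic fluctuation theory has been developed for a purely stochastic Ginzburg--Landau dynamics \cite{BGM}. To our knowledge, the energy fluctuations of a superdiffusive chain of oscillators have not been derived out of equilibrium, and the form of their noise was not known.

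\medskip

The usual methods for non-equilibrium fluctuations are hard to apply here. The entropy methods of \cite{CY,JM,LS} concern diffusive systems with a non-degenerate noise, and \cite{Xu} treats a chain of oscillators in the hyperbolic scale. In our model the noise acts on momenta only, and the modes that transport the energy are not in local equilibrium. The method of correlation functions would require sharp bounds on the solution of a degenerate equation in four space variables.

\medskip

In this paper we solve the problem for the periodic chain with momentum exchanges at rate $\gamma$. The temperature profile solves $\partial_tT=\mathfrak{L}T$, where $\mathfrak{L}=-(8\gamma)^{-1/2}(-\Delta)^{3/4}$. Our main result, Theorem \ref{thm:fluct}, states that the energy fluctuation field converges to the solution of $\diff\Y_t=\mathfrak{L}\Y_t\,\diff t+\diff\M_t$, where $\M$ is a Gaussian martingale with
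\begin{equation*}
\frac{\diff}{\diff t}\langle\M(G)\rangle_t=\frac1{2\pi\sqrt\gamma}\sum_\pm\int_0^\infty\!\!\int_\T T_t\;\big(\cR_\beta^\mp T_t\big)\;\big(\cR^\pm_\beta G-G\big)^2\,\diff u\,\sqrt\beta\,\diff\beta .
\end{equation*}
Here $\cR^+_\beta$ and $\cR_\beta^-$ average a function over an exponential distance of mean $1/\beta$, to the right and to the left. The factor $\cR^\mp_\beta T_t$ is the temperature of the sound waves with mean free path $1/\beta$. It is inherited from the region that they have crossed, and it differs from $T_t$ at leading order. In Theorem \ref{thm:corr} we split the covariance of the field into a local part and an explicit long-range part.

\medskip

Our starting point is an idea of Da Cunha \cite[Propositions 4.2 and 5.1]{DC}, introduced for a boundary-driven exclusion process with energy. Suppose that a family of observables evolves linearly under the generator, and that the carr\'e du champ is dominated by the Dirichlet form of this linear evolution. Then a variance bound at time zero propagates to all times, and it can replace correlation estimates. We apply this argument to the family of \emph{all quadratic forms} of the configuration. The resulting bound controls the error terms and yields tightness. It also gives the concentration of block averages, so that no entropy argument is needed.

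Three other ingredients have antecedents. Correcting the energy field by a quadratic field is the method of \cite{BGJ16}. We build the corrector from a damped wave equation, in the spirit of the linear equations for the temperature profile in \cite{BLL,Luk}. Moment bounds based on the linearity of the dynamics given the noise were used for the velocity-flip model in \cite{BKLL,Simon}. Finally, our reading of $\cR_\beta^\pm$ in terms of phonons follows the kinetic picture of \cite{BOS}.

\subsection*{Outline of the paper}
The model is defined in Section \ref{sec:model} and the results are stated in Section \ref{sec:results}. Section \ref{sec:dynkin} contains the moment estimate. In Section \ref{sec:corrected} we construct approximate eigenvectors of the generator and prove the hydrodynamic limit. Tightness is treated in Section \ref{sec:tight}. Section \ref{sec:ident} identifies the limit and computes its correlations, using a local equilibrium property that is proved in Section \ref{sec:le}. Explicit Fourier computations are collected in Appendix \ref{app}.

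\subsection*{General notations}
\begin{itemize}
\item We write $\T=\R/\Z$, $\T_N=\Z/N\Z$, $e_m(u)=e^{2\pi imu}$ and $\jm=1+|m|$ for $m\in\Z$.
\item The Euclidean norm of a vector is $|z|$. For a matrix $F$, we denote by $F^\top$ its transpose, $F^*$ its adjoint, $\|F\|$ its Hilbert--Schmidt norm and $\|F\|_\op$ its operator norm. Inequalities between symmetric matrices are inequalities between quadratic forms.
\item $\mathcal H_{-\alpha}$ is the space of distributions $Y$ on $\T$ with $\sum_m\jm^{-2\alpha}|Y(e_m)|^2<\infty$, and $\mathcal D([0,t_*],\mathcal H_{-\alpha})$ is the Skorokhod space. The horizon $t_*>0$ is arbitrary and fixed.
\item The constants $c,C>0$ may depend on $\gamma$, $t_*$ and the data in \eqref{H1} and \eqref{H2} below. They never depend on $N$. They depend on a test function only where this is said.
\end{itemize}

\section{Definition of the model}\label{sec:model}

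\subsection{The dynamics}
Let $N\ge3$ and $\gamma>0$. A configuration is a vector $\omega=(r,p)\in\R^{\T_N}\times\R^{\T_N}$. Here $p_x$ is the momentum of particle $x$, and $r_x$ is the stretch of the spring between $x$ and $x+1$. The energy is $|\omega|^2/2$. The generator is
\begin{equation*}
\mathscr Lf=\sum_{x\in\T_N}\big[(p_{x+1}-p_x)\partial_{r_x}f+(r_x-r_{x-1})\partial_{p_x}f\big]+\gamma\sum_{x\in\T_N}\big[f(R_x\omega)-f(\omega)\big],
\end{equation*}
where $R_x$ exchanges $p_x$ and $p_{x+1}$. The first sum generates the Hamiltonian flow $\dot\omega=A\omega$, and the matrix $A$ is antisymmetric. The exchange is the reflection $R_x=I-2v_xv_x^\top$, where $v_x$ is the unit vector such that $v_x\cdot\omega=(p_{x+1}-p_x)/\sqrt2$. We set
\begin{equation*}
S=\sum_xv_xv_x^\top,\qquad B=A-2\gamma S .
\end{equation*}
We have $0\le S\le2I$, and $\dot z=Bz$ is a damped wave equation.

We denote by $\omega(t)$ the process generated by $N^{3/2}\mathscr L$, with initial law $\mu^N$. By construction,
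\begin{equation}\label{eq:orth}
\omega(t)=O_t\,\omega(0),\qquad\text{where $O_t$ is a random orthogonal matrix independent of $\omega(0)$.}
\end{equation}

\subsection{Quadratic observables}
For a $2N\times2N$ matrix $F$, let $Q_F(\omega)=\omega^\top F\omega$ and $\theta_x(F)=v_x^\top Fv_x$. For a sequence $g=(g_x)$, let $V_g=4\gamma\sum_xg_xv_xv_x^\top$. Expanding $R_xFR_x$, we find $\mathscr LQ_F=Q_{\LL F}$ with
\begin{equation}\label{eq:LL}
\LL F=A^\top F+FA+\gamma\sum_x(R_xFR_x-F)=B^\top F+FB+V_{\theta(F)} .
\end{equation}
The operator $\LL$ commutes with transposition. It satisfies $\LL I=0$ and $\tr\LL F=0$. We write $\LL_N=N^{3/2}\LL$ and
\begin{equation*}
\Sigma_t=\E\big[\omega(t)\omega(t)^\top\big],\qquad\bar Q_F(t)=Q_F(\omega(t))-\E\,Q_F(\omega(t)).
\end{equation*}

We place the spring $r_x$ at the point $x+\frac12$. For a function $G$ on $\T$, put $G_x=G((x+\frac12)/N)$, and let $V_G$ be the matrix associated with this sequence. Let $D_G$ be the diagonal matrix with entry $G_x$ at $r_x$ and entry $G(x/N)$ at $p_x$. Thus $\frac12Q_{D_G}$ is the energy tested against $G$.

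\section{Main results}\label{sec:results}

\subsection{Hydrodynamic limit}
Let $T_0:\T\to[0,\infty)$ be Riemann integrable. We assume that the initial state has temperature profile $T_0$, in the sense that
\begin{equation}\label{H1}\tag{H1}
\|\Sigma_0-D_{T_0}\|^2=o(N).
\end{equation}
We also assume that there is a constant $C_0$ such that, for all $N$ and all real symmetric $F$,
\begin{equation}\label{H2}\tag{H2}
\Sigma_0\le C_0I\qquad\text{and}\qquad\|\bar Q_F(0)\|_{L^4}\le C_0\|F\| .
\end{equation}

\begin{remark}
Both assumptions hold if the coordinates of $\omega(0)$ are independent and centered, with covariance $D_{T_0}$ and uniformly bounded eighth moments. The last bound in \eqref{H2} is then Whittle's inequality for quadratic forms \cite{Whittle}. The main example is the \emph{local Gibbs state}, that is, the centered Gaussian law with covariance $D_{T_0}$. The profile may be discontinuous and may vanish.
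\end{remark}

Let $\mathfrak L=-(8\gamma)^{-1/2}(-\Delta)^{3/4}$, so that
\begin{equation*}
\mathfrak Le_m=-\lambda_me_m,\qquad\lambda_m=(8\gamma)^{-1/2}|2\pi m|^{3/2}.
\end{equation*}
Let $P_t=e^{t\mathfrak L}$ and $T_t=P_tT_0$. For $t>0$, $P_t$ is the convolution with a smooth positive probability density. Hence $T_t$ is smooth and $0\le T_t\le\|T_0\|_\infty$.

\begin{theorem}[Hydrodynamic limit]\label{thm:hydro}
Assume \eqref{H1} and \eqref{H2}. For $0<t_0\le t_*$,
\begin{equation}\label{eq:strong}
\sup_{t_0\le t\le t_*}\|\Sigma_t-D_{T_t}\|^2=o(N).
\end{equation}
Moreover, $\frac1{2N}Q_{D_G}(\omega(t))$ converges in $L^4$ to $\int_\T G\,T_t\,\diff u$ for every $t>0$ and every continuous $G$.
\end{theorem}

For the mean energy, this is the periodic analogue of the result of \cite{JKO}. We include a proof because we need the strong form \eqref{eq:strong}.

\subsection{Non-equilibrium dynamical fluctuations}

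\begin{definition}[Fluctuation field]
The energy fluctuation field is
\begin{equation*}
\Y^N_t(G)=\frac1{2\sqrt N}\,\bar Q_{D_G}(t).
\end{equation*}
\end{definition}

\begin{definition}[Noise covariance]
For $\beta>0$ and a bounded function $G$ on $\T$, let
\begin{equation*}
\cR^\pm_\beta G(u)=\int_0^\infty\beta e^{-\beta s}G(u\pm s)\,\diff s,\qquad\text{so that}\qquad\cR_\beta^\pm e_m=\frac{\beta}{\beta\mp2\pi im}\,e_m .
\end{equation*}
For bounded $T\ge0$ and smooth $G,H$, set
\begin{equation}\label{eq:Q}
\cQ_T(G,H)=\frac1{2\pi\sqrt\gamma}\sum_\pm\int_0^\infty\!\!\int_\T T\,(\cR_\beta^\mp T)\,(\cR_\beta^\pm G-G)\,(\cR_\beta^\pm H-H)\,\diff u\,\sqrt\beta\,\diff\beta .
\end{equation}
The integral converges because $|\cR^\pm_\beta G-G|\le\min(2\|G\|_\infty,\|G'\|_\infty/\beta)$.
\end{definition}

\begin{theorem}[Non-equilibrium dynamical fluctuations]\label{thm:fluct}
Let $\alpha>9/2$. Assume \eqref{H1} and \eqref{H2}, and suppose that $\Y_0^N$ converges in distribution to $\Y_0$ in $\mathcal H_{-\alpha}$. Then $\Y^N$ converges in distribution in $\mathcal D([0,t_*],\mathcal H_{-\alpha})$ to the continuous process given, for smooth $G$, by
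\begin{equation}\label{eq:mild}
\Y_t(G)=\Y_0(P_tG)+\int_0^t\diff\M_s(P_{t-s}G).
\end{equation}
Here $\M$ is a continuous centered Gaussian martingale, independent of $\Y_0$, with
\begin{equation*}
\langle\M(G),\M(H)\rangle_t=\int_0^t\cQ_{T_s}(G,H)\,\diff s .
\end{equation*}
\end{theorem}

By Proposition \ref{prop:var} below, $\limsup_N\|\Y^N_t(G)\|_{L^4}\le C\|G\|_{L^2}$ for Riemann integrable $G$. The convergence of finite-dimensional distributions therefore extends to such test functions, and in particular to the energy contained in an interval.

\begin{remark}
For constant $T$, Parseval's identity gives $\cQ_T(G,G)=-2T^2\int G\,\mathfrak LG$. This is the equilibrium fluctuation-dissipation relation. Out of equilibrium, the usual rule would replace $T\,\cR^\mp_\beta T$ by $T^2$ in \eqref{eq:Q}, and the theorem shows that this is wrong.

The noise is not that of a model with long-range pair exchanges either. Such a model has a covariance of the form $\iint\sigma(u,u')(G(u)-G(u'))(H(u)-H(u'))\,\diff u\,\diff u'$ with $\sigma\ge0$, which is non-positive when $G,H\ge0$ have disjoint supports. In contrast, suppose that $T,G,H\ge0$ are smooth, not identically zero, and have disjoint supports. Then the integrand of \eqref{eq:Q} reduces to $T\,(\cR_\beta^\mp T)(\cR_\beta^\pm G)(\cR_\beta^\pm H)$, and $\cQ_T(G,H)>0$.
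\end{remark}

\subsection{Long-range correlations}
For smooth $T,G,H$, define
\begin{equation*}
\cK_T(G,H)=\frac1{4\pi\sqrt\gamma}\sum_\pm\int_0^\infty\!\!\int_\T\big(T-\cR^\mp_\beta T\big)^2\big(G\,\cR_\beta^\pm H+H\,\cR_\beta^\pm G\big)\,\diff u\,\sqrt\beta\,\diff\beta .
\end{equation*}

\begin{theorem}[Long-range correlations]\label{thm:corr}
Let $\mu^N$ be the local Gibbs state. Then Theorem \ref{thm:fluct} applies and $\Y$ is a centered Gaussian process. For $t>0$ and smooth real $G,H$,
\begin{equation}\label{eq:corr}
\lim_{N\to\infty}\E\big[\Y_t^N(G)\Y_t^N(H)\big]=\int_\T T_t^2\,G\,H\,\diff u+\int_0^t\cK_{T_s}(P_{t-s}G,P_{t-s}H)\,\diff s .
\end{equation}
If $T_0$ is not almost everywhere constant, and $G,H\ge0$ are not identically zero, the last term is strictly positive.
\end{theorem}

\begin{remark}
The first term in \eqref{eq:corr} is the covariance of the local Gibbs state with profile $T_t$. In the second one, $\cK_T$ takes the place of the source term $\int(\partial_uT)^2GH$ of diffusive heat conduction models. We do not treat the chain coupled to thermostats, whose stationary state is the subject of \cite{LMP,KBSKD}.
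\end{remark}

\section{Dynkin's martingale}\label{sec:dynkin}

Assumptions \eqref{H1} and \eqref{H2} are in force from now on. Taking $F=zz^\top$ in \eqref{H2} gives $\|z\cdot\omega(0)\|_{L^8}\le C|z|$ for every $z\in\R^{2N}$. By \eqref{eq:orth}, we have $z\cdot\omega(t)=(O_t^\top z)\cdot\omega(0)$. Conditioning on $O_t$, we obtain for all $t\ge0$
\begin{equation}\label{eq:lin}
\|z\cdot\omega(t)\|_{L^8}\le C|z|,\qquad0\le\Sigma_t\le C_0I .
\end{equation}

For a symmetric matrix $F$, let
\begin{equation*}
w_x(F)=Fv_x-\theta_x(F)v_x,\qquad\Dir(F)=4\gamma\sum_x|w_x(F)|^2 .
\end{equation*}
The vector $w_x(F)$ is the component of $Fv_x$ orthogonal to $v_x$. Since $\sum_x|Fv_x|^2\le2\|F\|^2$, we have $\Dir(F)\le8\gamma\|F\|^2$. Moreover,
\begin{equation}\label{eq:jump}
R_xFR_x-F=-2\big(v_xw_x(F)^\top+w_x(F)v_x^\top\big).
\end{equation}
Let $F$ be real and symmetric. Then $\tr(F(A^\top F+FA))=0$, and \eqref{eq:jump} gives $\tr(F(R_xFR_x-F))=-4|w_x(F)|^2$. Hence $\tr(F\,\LL F)=-\Dir(F)$, and we get the energy identity
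\begin{equation}\label{eq:energy}
\|e^{t\LL_N}F\|^2+2N^{3/2}\int_0^t\Dir(e^{s\LL_N}F)\,\diff s=\|F\|^2 .
\end{equation}
In particular, $e^{t\LL_N}$ is a contraction on symmetric matrices.

Let $(F_s)$ be a deterministic $C^1$ family of real symmetric matrices. Since $|\omega(t)|=|\omega(0)|$ belongs to $L^8$, Dynkin's formula shows that
\begin{equation}\label{eq:dynkin}
M_t(F)=\bar Q_{F_t}(t)-\bar Q_{F_0}(0)-\int_0^t\bar Q_{\partial_sF_s+\LL_NF_s}(s)\,\diff s
\end{equation}
is a martingale in $L^4$. By \eqref{eq:jump}, an exchange at $x$ makes it jump by $-4(v_x\cdot\omega)(w_x(F_s)\cdot\omega)$. Its predictable bracket is therefore
\begin{equation}\label{eq:bracket}
\langle M(F)\rangle_t=16\gamma N^{3/2}\int_0^t\sum_x\big(v_x\cdot\omega(s)\big)^2\big(w_x(F_s)\cdot\omega(s)\big)^2\,\diff s .
\end{equation}

\begin{proposition}\label{prop:mart}
For $0\le t'\le t$, we have
\begin{align}
\E\sum_{t'<s\le t}|M_s(F)-M_{s-}(F)|^4&\le CN^{3/2}\int_{t'}^t\Dir(F_s)^2\,\diff s,\label{eq:jumps4}\\
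\E\sup_{t'\le s\le t}|M_s(F)-M_{t'}(F)|^4&\le C\Big(N^{3/2}\int_{t'}^t\Dir(F_s)\,\diff s\Big)^2+CN^{3/2}\int_{t'}^t\Dir(F_s)^2\,\diff s .\label{eq:bdg}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:lin} and H\"older's inequality, $\|(v_x\cdot\omega(s))(w\cdot\omega(s))\|_{L^4}\le C|w|$ for every vector $w$. The left side of \eqref{eq:jumps4} is thus at most $CN^{3/2}\int_{t'}^t\sum_x|w_x(F_s)|^4\,\diff s$, which proves \eqref{eq:jumps4}. By Minkowski's inequality, the increment of \eqref{eq:bracket} over $[t',t]$ has $L^2$ norm at most $CN^{3/2}\int_{t'}^t\Dir(F_s)\,\diff s$. The difference $[M]-\langle M\rangle$ is a martingale, and the second moment of its increment is the left side of \eqref{eq:jumps4}. The Burkholder--Davis--Gundy inequality now gives \eqref{eq:bdg}.
\end{proof}

The next statement is the analogue of \cite[Proposition 5.1]{DC}.

\begin{proposition}[Propagation of the moment estimate]\label{prop:var}
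For every symmetric matrix $F$,
\begin{equation*}
\sup_{t\ge0}\|\bar Q_F(t)\|_{L^4}\le C\|F\| .
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $F$ is real. With $F_s=e^{(t-s)\LL_N}F$, formula \eqref{eq:dynkin} reads $\bar Q_F(t)=\bar Q_{F_0}(0)+M_t(F)$. The first term has $L^4$ norm at most $C_0\|F_0\|\le C_0\|F\|$. By \eqref{eq:energy}, we have $N^{3/2}\int_0^t\Dir(F_s)\,\diff s\le\|F\|^2/2$ and $\Dir(F_s)\le8\gamma\|F\|^2$. The right side of \eqref{eq:bdg} is therefore at most $C\|F\|^4$.
\end{proof}

We also use \eqref{eq:dynkin} and Proposition \ref{prop:mart} for complex symmetric matrices, by separating real and imaginary parts.

\section{Corrected test functions}\label{sec:corrected}

The matrix $D_G$ is not a good test function in \eqref{eq:dynkin}, because $\LL_ND_G$ has norm of order $N$ rather than $\sqrt N$. In this section we correct it.

\subsection{Fourier blocks}
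For $k\in\frac{2\pi}N\Z$, consider the two unit vectors
\begin{equation*}
(r,p)=\big(N^{-1/2}e^{ik(x+1/2)},0\big)\qquad\text{and}\qquad(r,p)=\big(0,N^{-1/2}e^{ikx}\big).
\end{equation*}
The plane that they span depends only on $k$ modulo $2\pi$, and these planes form an orthogonal decomposition of $\mathbb C^{2N}$. Sums over $k$ run over $k\in(-\pi,\pi]$.

Given $m\in\Z$, we write
\begin{equation*}
\kappa=2\pi m,\qquad k'=k+\kappa/N,\qquad a=2\sin(k/2),\qquad b=2\sin(k'/2).
\end{equation*}
Note that $|a-b|\le|\kappa|/N$. A matrix $F$ has \emph{type} $m$ if it maps each plane $k$ into the plane $k'$. We then denote by $F(k)$ its $2\times2$ block in the above bases. Its operator norm is the largest operator norm of a block, and $\|F\|^2=\sum_k\|F(k)\|^2$.

We abbreviate $D_{e_m}$ to $D_m$, and similarly for other matrices indexed by functions. The matrices $B$ and $S$ have type $0$, while $D_m$ and $V_m$ have type $m$. With $\Pi=\operatorname{diag}(0,1)$,
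\begin{equation}\label{eq:blocks}
B(k)=\begin{pmatrix}0&ia\\ia&-\gamma a^2\end{pmatrix},\qquad S(k)=\frac{a^2}2\Pi,\qquad D_m(k)=I,\qquad V_m(k)=2\gamma ab\,\Pi .
\end{equation}
Let $W$ be the real symmetric matrix of type $0$ with blocks $\varpi(k)I$, where $\varpi(k)=(1+Na^2)^{-1}$. Since $|a|\ge2|k|/\pi$ on $(-\pi,\pi]$,
\begin{equation}\label{eq:W}
a^2\varpi(k)\le\frac1N,\qquad\varpi(k)\le\frac C{1+Nk^2}\quad(|k|\le\pi),\qquad\sum_k\varpi(k)\le C\sqrt N .
\end{equation}

\begin{lemma}\label{lem:decay}
We have $\|e^{sB(k)}\|^2\le Ce^{-ca^2s}$ for all $s\ge0$ and all $k$.
\end{lemma}

This is proved in Appendix \ref{app}. As $v_x$ is orthogonal to the plane $k=0$, we may define, for bounded $G$, the symmetric matrices
\begin{equation}\label{eq:Phi}
\Phi_G=\int_0^\infty e^{sB^\top}V_G\,e^{sB}\,\diff s,\qquad E_G=\Phi_G-D_G .
\end{equation}
Since $\frac{\diff}{\diff s}|e^{sB}z|^2=-4\gamma\sum_x|v_x\cdot e^{sB}z|^2$, the quantity $z^\top\Phi_Gz$ integrates $G$ over the places where the damped wave started from $z$ loses its energy. The same identity and the Cauchy--Schwarz inequality give $\|\Phi_G\|_\op\le\|G\|_\infty$. Moreover $B^\top\Phi_G+\Phi_GB=-V_G$, so that \eqref{eq:LL} yields the exact relation
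\begin{equation}\label{eq:intertwine}
\LL\Phi_G=V_{\theta(\Phi_G)}-V_G .
\end{equation}

Let $\Pi_\pm$ be the orthogonal projection of $\mathbb C^2$ onto the line spanned by $(1,\mp1)$. The following lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{lem:Phi}
The matrices $\Phi_m$ and $E_m$ have type $m$, and the following holds.
\begin{enumerate}
\item[(i)] $\|E_m(k)\|\le C\jm\,\varpi(k)$ for all $m$ and $k$.
\item[(ii)] Fix $m$, let $\sqrt Nk\to\xi\neq0$ and put $\beta=\gamma\xi^2$. Then $\Phi_m(k)\to\sum_\pm\frac{\beta}{\beta\mp i\kappa}\Pi_\pm$.
\item[(iii)] There are real numbers $\lambda^N_m=\lambda^N_{-m}$, with $|\lambda_m^N|\le C\jm^3$ and $\lim_N\lambda_m^N=\lambda_m$, such that $\LL_N\Phi_m=-\frac{\lambda_m^N}{2\gamma}V_m$. Moreover, $|\theta_x(E_m)|\le C\jm^3N^{-3/2}$.
\end{enumerate}
\end{lemma}

\subsection{Approximate eigenvectors}
In (iii) we would like to replace $V_m$ by $2\gamma D_m$. This costs a second, much smaller, correction. We first record that $\LL$ is local.

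\begin{lemma}\label{lem:local}
For every matrix $F$ and every $m$,
\begin{equation*}
\|\LL(D_mF)-D_m\LL F\|\le\frac{C\jm}N\|F\|,\qquad\|V_m-4\gamma D_mS\|\le\frac{C\jm}{\sqrt N},\qquad|w_x(D_m)|\le\frac{C\jm}N .
\end{equation*}
\end{lemma}

\begin{proof}
Write $D_mv_x=(e_m)_xv_x+\varepsilon_x$. The vector $\varepsilon_x$ is supported on the coordinates $p_x,p_{x+1}$ and satisfies $|\varepsilon_x|\le C\jm/N$. This gives the third bound. It also gives the second, since $V_m-4\gamma D_mS=-4\gamma\sum_x\varepsilon_xv_x^\top$ and each matrix entry is affected by at most two terms of this sum. By \eqref{eq:LL},
\begin{equation*}
\LL(D_mF)-D_m\LL F=[B^\top,D_m]F+4\gamma\sum_x\big((\varepsilon_x^\top Fv_x)\,v_xv_x^\top-\theta_x(F)\,\varepsilon_xv_x^\top\big).
\end{equation*}
The matrix $B$ has bounded entries and couples only coordinates at distance at most one, so the commutator has operator norm at most $C\jm/N$. The term of index $x$ in the sum has norm at most $C\jm N^{-1}|Fv_x|$, and again each entry is affected by at most two terms. We conclude with $\sum_x|Fv_x|^2\le2\|F\|^2$.
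\end{proof}

\begin{proposition}\label{prop:Psi}
There are symmetric matrices $\Psi_m$, with $\Psi_{-m}=\overline{\Psi_m}$, such that for all $m$ and $N$,
\begin{align}
\|\Psi_m-D_m\|&\le C\jm^3N^{1/4},\label{eq:Psi1}\\
\|\LL_N\Psi_m+\lambda_m^ND_m\|&\le C\jm^4N^{3/8},\label{eq:Psi2}\\
\sum_x|w_x(\Psi_m)-E_mv_x|^2&\le C\jm^6N^{-1},\label{eq:Psi3}\\
\Dir(\Psi_m)+\Dir(\Psi_m-D_m)&\le C\jm^6N^{-1/2}.\label{eq:Psi4}
\end{align}
\end{proposition}

\begin{proof}
Let $I^>$ be the orthogonal projection onto the sum of the planes with $|a|\ge N^{-1/4}$. It is real, and $\tr(I-I^>)\le CN^{3/4}$. Let $Z=\int_0^\infty e^{sB^\top}I^>e^{sB}\,\diff s$. By Lemma \ref{lem:decay}, its blocks have norm at most $CN^{1/2}$, so $\|Z\|\le CN$.

By translation invariance, $\theta_x(Z)$ does not depend on $x$. Hence \eqref{eq:LL} gives $\LL Z=-I^>+\vartheta S$ for some number $\vartheta$. Since $\tr\LL Z=0$ and $\tr S=N$, we have $\vartheta=N^{-1}\tr I^>=2+O(N^{-1/4})$. It follows that $\|\LL Z-(2S-I)\|\le CN^{3/8}$. By Lemma \ref{lem:local},
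\begin{equation*}
\Big\|\LL(D_mZ)-\frac1{2\gamma}V_m+D_m\Big\|\le C\jm N^{3/8}.
\end{equation*}
By transposition, the same bound holds with $ZD_m$ in place of $D_mZ$. We define
\begin{equation*}
\Psi_m=\Phi_m+\frac{\lambda_m^N}{2N^{3/2}}\,(D_mZ+ZD_m).
\end{equation*}
Then \eqref{eq:Psi2} follows from Lemma \ref{lem:Phi}(iii), and $\|\Psi_m-\Phi_m\|\le C\jm^3N^{-1/2}$.

Lemma \ref{lem:Phi}(i) and \eqref{eq:W} give
\begin{equation*}
\|E_m\|^2\le C\jm^2\sqrt N,\qquad\sum_x|E_mv_x|^2=\tr(E_mSE_m^*)\le C\jm^2\sum_ka^2\varpi(k)^2\le C\jm^2N^{-1/2}.
\end{equation*}
The first bound proves \eqref{eq:Psi1}. Next,
\begin{equation*}
w_x(\Psi_m)-E_mv_x=w_x(D_m)-\theta_x(E_m)v_x+w_x(\Psi_m-\Phi_m).
\end{equation*}
The three terms are controlled by Lemma \ref{lem:local}, Lemma \ref{lem:Phi}(iii) and the bound $\Dir(F)\le8\gamma\|F\|^2$, respectively. This proves \eqref{eq:Psi3}. Finally, \eqref{eq:Psi4} follows from \eqref{eq:Psi3}, the bound on $\sum_x|E_mv_x|^2$ and the bound on $w_x(D_m)$.
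\end{proof}

For a trigonometric polynomial $G=\sum_m\hat G_me_m$, we set $\Psi_G=\sum_m\hat G_m\Psi_m$. This matrix is real when $G$ is real.

\subsection{Proof of the hydrodynamic limit}
Since $\frac{\diff}{\diff t}\tr(F\Sigma_t)=\tr((\LL_NF)\Sigma_t)$ for every $F$,
\begin{equation}\label{eq:forward}
N^{-3/2}\partial_t\Sigma_t=B\Sigma_t+\Sigma_tB^\top+V_{\theta(\Sigma_t)} .
\end{equation}
Let $J(r,p)=(-r,p)$. Then $JBJ=B^\top$, $Jv_x=v_x$ and $JD_GJ=D_G$. Hence $J\Sigma_tJ=e^{t\LL_N}(J\Sigma_0J)$.

For fixed $m$, \eqref{eq:Psi1} and \eqref{eq:Psi2} give $\|\LL_N\Psi_m+\lambda_m\Psi_m\|=o(\sqrt N)$. By Duhamel's formula and the contraction property, $\|e^{t\LL_N}\Psi_m-e^{-\lambda_mt}\Psi_m\|=o(\sqrt N)$ uniformly in $t\le t_*$. Using \eqref{eq:Psi1} again, we get for every trigonometric polynomial $H$
\begin{equation*}
\sup_{t\le t_*}\|e^{t\LL_N}D_H-D_{P_tH}\|=o(\sqrt N).
\end{equation*}
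Consequently,
\begin{equation*}
\|\Sigma_t-D_{T_t}\|\le\|\Sigma_0-D_H\|+\|D_{P_t(H-T_0)}\|+o(\sqrt N).
\end{equation*}
By \eqref{H1} and Riemann integrability, $(2N)^{-1/2}\|\Sigma_0-D_H\|$ converges to $\|T_0-H\|_{L^2}$. For $t\ge t_0$, we have $\|P_t(H-T_0)\|_\infty\le C(t_0)\|H-T_0\|_{L^2}$. Letting $H$ tend to $T_0$ in $L^2$ proves \eqref{eq:strong}.

It follows that $\frac1{2N}\E\,Q_{D_G}(\omega(t))=\frac1{2N}\tr(D_G\Sigma_t)$ converges to $\int GT_t$. By Proposition \ref{prop:var}, $\frac1{2N}\bar Q_{D_G}(t)$ is $O(N^{-1/2})$ in $L^4$. This proves Theorem \ref{thm:hydro}.\hfill$\square$

\section{Tightness}\label{sec:tight}

For a trigonometric polynomial $G$, let $\M^N_t(G)=\frac1{2\sqrt N}M_t(\Psi_G)$, where $M(\Psi_G)$ is the martingale \eqref{eq:dynkin} for the constant family $\Psi_G$.

\begin{proposition}\label{prop:tight}
For each $m\in\Z$,
\begin{equation}\label{eq:mode}
\Y^N_t(e_m)=\Y_0^N(e_m)-\lambda_m\int_0^t\Y^N_s(e_m)\,\diff s+\M^N_t(e_m)+\epsilon^N_t,
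\end{equation}
where $\sup_{t\le t_*}|\epsilon_t^N|$ tends to zero in $L^2$. Moreover, for all $m$ and $N$,
\begin{equation}\label{eq:sup}
\E\sup_{t\le t_*}|\Y^N_t(e_m)|^2\le C\jm^8 .
\end{equation}
\end{proposition}

\begin{proof}
We first show that the correction is uniformly small in time. Let $U=\Psi_m-D_m$ and $X_t=\frac1{2\sqrt N}\bar Q_U(t)$. Proposition \ref{prop:var} and \eqref{eq:Psi1} give $\E|X_t|^4\le C\jm^{12}N^{-1}$. Lemma \ref{lem:local} with $F=I$ gives $\|\LL_ND_m\|\le C\jm N$. Together with \eqref{eq:Psi2}, this yields $\|\LL_NU\|\le C\jm^4N$. Thus, in the decomposition \eqref{eq:dynkin} of $X$, the integrand has $L^4$ norm at most $C\jm^4\sqrt N$.

Consider a time interval of length $\tau=N^{-3/4}$. We bound separately the value of $X$ at its left end, the integral term, and the martingale term, using \eqref{eq:bdg} and \eqref{eq:Psi4} for the latter. We get
\begin{equation*}
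\E\sup_{t'\le t\le t'+\tau}|X_t|^4\le C\jm^{16}\big(N^{-1}+\tau^4N^2+\tau^2+\tau N^{-3/2}\big)\le C\jm^{16}N^{-1}.
\end{equation*}
Summing over $O(N^{3/4})$ such intervals,
\begin{equation}\label{eq:X}
\E\sup_{t\le t_*}|X_t|^4\le C\jm^{16}N^{-1/4}.
\end{equation}

We now apply \eqref{eq:dynkin} to $\Psi_m$. This gives \eqref{eq:mode} with
\begin{equation*}
\epsilon^N_t=X_0-X_t+(\lambda_m-\lambda_m^N)\int_0^t\Y^N_s(e_m)\,\diff s+\frac1{2\sqrt N}\int_0^t\bar Q_{\LL_N\Psi_m+\lambda_m^ND_m}(s)\,\diff s .
\end{equation*}
By Proposition \ref{prop:var}, $\|\Y^N_s(e_m)\|_{L^2}\le C$. Together with \eqref{eq:X} and \eqref{eq:Psi2}, the same proposition gives
\begin{equation*}
\Big\|\sup_{t\le t_*}|\epsilon^N_t|\Big\|_{L^2}\le C\jm^4N^{-1/16}+C|\lambda_m-\lambda^N_m| .
\end{equation*}
This tends to zero for fixed $m$, and is always at most $C\jm^4$. Finally, \eqref{eq:bdg} and \eqref{eq:Psi4} give $\|\sup_{t\le t_*}|\M_t^N(e_m)|\|_{L^2}\le C\jm^3$. Inserting these bounds in \eqref{eq:mode} proves \eqref{eq:sup}.
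\end{proof}

Since $\alpha>9/2$, the estimate \eqref{eq:sup} implies
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\sup_N\;\E\sup_{t\le t_*}\sum_{|m|>L}\jm^{-2\alpha}|\Y_t^N(e_m)|^2=0 .
\end{equation}
Tightness and convergence in $\mathcal D([0,t_*],\mathcal H_{-\alpha})$ are thereby reduced to the joint convergence of finitely many Fourier coefficients.

\section{Identification of limit points}\label{sec:ident}

\subsection{Proof of the dynamical fluctuations}
Let $G$ be a real trigonometric polynomial. By \eqref{eq:bracket}, we have $\langle\M^N(G)\rangle_t=\int_0^t\Gamma^N_s(G)\,\diff s$, where
\begin{equation*}
\Gamma^N_t(G)=4\gamma\sqrt N\sum_x\big(v_x\cdot\omega(t)\big)^2\big(w_x(\Psi_G)\cdot\omega(t)\big)^2 .
\end{equation*}
The following proposition is proved in Section \ref{sec:le}.

\begin{proposition}[Local equilibrium property]\label{prop:le}
For every $t>0$, $\Gamma^N_t(G)$ converges in $L^1$ to $\cQ_{T_t}(G,G)$.
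\end{proposition}

By \eqref{eq:lin} and \eqref{eq:Psi4}, $\E\,\Gamma^N_t(G)$ is bounded uniformly in $t$ and $N$. Dominated convergence and polarization then show that $\langle\M^N(G),\M^N(H)\rangle_t$ converges in $L^1$ to $\int_0^t\cQ_{T_s}(G,H)\,\diff s$. By \eqref{eq:jumps4} and \eqref{eq:Psi4}, the expected sum of the fourth powers of the jumps of $\M^N(G)$ on $[0,t_*]$ is $O(N^{-3/2})$.

We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Consider square integrable vector martingales started at zero. Suppose that their predictable brackets are continuous and converge in probability, at each time, to a continuous deterministic function. Suppose also that their largest jump tends to zero in $L^2$. Then they converge in distribution to the continuous Gaussian martingale with the limiting bracket.

It follows that $(\M^N(e_m))_{|m|\le L}$ converges to $(\M(e_m))_{|m|\le L}$ for every $L$. The hypotheses of the theorem remain true after conditioning on events that depend only on $\omega(0)$ and have probability bounded away from zero. We apply this to the events $\{(\Y_0^N(e_m))_{|m|\le L}\in O\}$, where $O$ is a continuity set of positive mass for the limiting law. We conclude that $(\Y_0^N(e_m),\M^N(e_m))_{|m|\le L}$ converges jointly, and that $\M$ is independent of $\Y_0$.

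The equation $y_t=f_t-\lambda\int_0^ty_s\,\diff s$ has the unique solution $y_t=f_t-\lambda\int_0^te^{-\lambda(t-s)}f_s\,\diff s$, which is continuous in $f$ for the uniform norm. Hence \eqref{eq:mode} shows that $(\Y^N(e_m))_{|m|\le L}$ converges in distribution to the continuous processes
\begin{equation*}
\Y_t(e_m)=e^{-\lambda_mt}\Y_0(e_m)+\int_0^te^{-\lambda_m(t-s)}\,\diff\M_s(e_m),\qquad|m|\le L .
\end{equation*}
These satisfy \eqref{eq:sup} by Fatou's lemma, so they are the Fourier coefficients of a continuous $\mathcal H_{-\alpha}$-valued process. This process is \eqref{eq:mild}. Together with \eqref{eq:tail}, this proves Theorem \ref{thm:fluct}.\hfill$\square$

\subsection{Proof of the formula for the correlations}
Under the local Gibbs state, $\Y^N_0(G)$ is a sum of independent variables. By Lyapunov's theorem and \eqref{H2}, $\Y_0^N$ converges in $\mathcal H_{-\alpha}$ to the centered Gaussian field with covariance $\int T_0^2GH$. So Theorem \ref{thm:fluct} applies and $\Y$ is Gaussian. Second moments converge, because fourth moments are bounded by Proposition \ref{prop:var}.

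By polarization it suffices to treat $H=G$. In this proof only, write $G^s=P_{t-s}G$ and $\phi(s)=\int T_s^2(G^s)^2\,\diff u$. The function $\phi$ is continuous on $[0,t]$ and smooth on $(0,t]$. By \eqref{eq:mild},
\begin{equation}\label{eq:varY}
\E\,\Y_t(G)^2=\phi(0)+\int_0^t\cQ_{T_s}(G^s,G^s)\,\diff s=\phi(t)+\lim_{\varepsilon\downarrow0}\int_\varepsilon^t\big(\cQ_{T_s}(G^s,G^s)-\phi'(s)\big)\,\diff s .
\end{equation}
We claim that the last integrand equals $\cK_{T_s}(G^s,G^s)$. This amounts to the identity
\begin{equation}\label{eq:QK}
\cQ_T(G,G)+2\int T^2G\,\mathfrak LG-2\int G^2T\,\mathfrak LT=\cK_T(G,G)
\end{equation}
for smooth $T$ and $G$. Since $\int_0^\infty\sqrt y\,(1+y^2)^{-1}\diff y=\pi/\sqrt2$, one checks on each $e_m$ that
\begin{equation*}
2\mathfrak Lf=\frac1{2\pi\sqrt\gamma}\int_0^\infty\sum_\pm(\cR^\pm_\beta f-f)\,\sqrt\beta\,\diff\beta .
\end{equation*}
For smooth $f$ the integral converges absolutely, as the sum is $O(\beta^{-2})$ at infinity. Fix $\beta$ and a sign, and put $g=\cR^\pm_\beta G$ and $h=\cR^\mp_\beta T$. Their contribution to the left side of \eqref{eq:QK} is
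\begin{equation*}
\int\big[Th(g-G)^2+T^2G(g-G)-G^2T(h-T)\big]=\int\big[Thg^2-2ThgG+T^2gG\big].
\end{equation*}
We have $g'=\pm\beta(g-G)$ and $h'=\pm\beta(T-h)$, and therefore $(h^2g^2)'=\pm2\beta(Thg^2-h^2gG)$. Hence $\int Thg^2=\int h^2gG$, and the contribution equals $\int(T-h)^2\,Gg$. This proves \eqref{eq:QK}.

Next, $|\cK_{T_s}(G^s,G^s)|\le\|G\|_\infty^2\,\cQ_1(T_s,T_s)=-\|G\|_\infty^2\frac{\diff}{\diff s}\int T_s^2$, which is integrable on $(0,t)$. So \eqref{eq:varY} gives \eqref{eq:corr}. Under the last assumptions of the theorem, $P_{t-s}G$ and $P_{t-s}H$ are positive for $s<t$. Also $T_s$ is not constant, so $T_s-\cR^\mp_\beta T_s$ is not identically zero. This gives the strict positivity and completes the proof of Theorem \ref{thm:corr}.\hfill$\square$

\section{Local equilibrium property}\label{sec:le}

We prove Proposition \ref{prop:le}. Fix $t>0$ and a real trigonometric polynomial $G$. In this section, constants may depend on both. We write
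\begin{equation*}
\omega=\omega(t),\qquad T=T_t,\qquad T_x=T\big((x+\tfrac12)/N\big),\qquad E=E_G,\qquad z_x=Ev_x .
\end{equation*}
The proof has three steps. The factor $(v_x\cdot\omega)^2$ in $\Gamma^N_t(G)$ is local, and we replace it by $T_x$. The other factor depends on wave numbers of order $N^{-1/2}$, and we compute the covariance of these modes separately. It then remains to evaluate a trace.

We start with some bounds. The matrix $E$ is real and symmetric, and it is a finite combination of the $E_m$. By Lemma \ref{lem:Phi}(i), each $E_mW^{-1}$ has bounded blocks. The blocks of $S^{1/2}E_mW^{-1/2}$ have norm at most $C|b|\varpi(k)^{1/2}\le CN^{-1/2}$. Hence
\begin{equation}\label{eq:dom}
E^2\le CW^2,\qquad ESE\le\frac CNW .
\end{equation}
The first inequality, translation invariance and \eqref{eq:W} give
\begin{equation}\label{eq:z}
|z_x|^2\le\frac CN\sum_ka^2\varpi(k)^2\le CN^{-3/2},\qquad\sum_x|z_{x+1}-z_x|^2\le C\sum_ka^4\varpi(k)^2\le\frac CN .
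\end{equation}
Finally, $\sum_x|\theta_x(F)|^2\le2\|F\|^2$ for every $F$, and $(s,u)\mapsto T_s(u)$ is smooth near $s=t$. So \eqref{eq:strong} implies
\begin{equation}\label{eq:delta}
\delta_N:=\sup_{t-N^{-1/4}\le s\le t}\;\frac1N\sum_x|\theta_x(\Sigma_s)-T_x|\xrightarrow[N\to\infty]{}0 .
\end{equation}

\subsection{One-block estimate}
Let
\begin{equation*}
\Xi=4\gamma\sum_xT_x\,z_xz_x^\top=EV_TE .
\end{equation*}
By \eqref{eq:dom}, we have $0\le\Xi\le CW/N$.

\begin{lemma}\label{lem:oneblock}
The difference $\Gamma^N_t(G)-\sqrt N\tr(\Xi\,\Sigma_t)$ tends to zero in $L^1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, for any vectors $y$ and $y'$,
\begin{equation}\label{eq:holder}
\E\Big[(v_x\cdot\omega)^2\,\big|(y\cdot\omega)^2-(y'\cdot\omega)^2\big|\Big]\le C|y-y'|\,(|y|+|y'|).
\end{equation}
We combine this with the Cauchy--Schwarz inequality, \eqref{eq:Psi3} and \eqref{eq:z}. Replacing $w_x(\Psi_G)$ by $z_x$ in $\Gamma_t^N(G)$ then costs at most $C\sqrt N\,N^{-1/2}N^{-1/4}=CN^{-1/4}$ in $L^1$.

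Let $\ell=\lceil N^{1/8}\rceil$ and $\sigma_x=\ell^{-1}\sum_{j=0}^{\ell-1}(v_{x+j}\cdot\omega)^2$. Then
\begin{equation*}
\sum_x\big[(v_x\cdot\omega)^2-\sigma_x\big](z_x\cdot\omega)^2=\frac1\ell\sum_{j=0}^{\ell-1}\sum_x(v_{x+j}\cdot\omega)^2\big[(z_{x+j}\cdot\omega)^2-(z_x\cdot\omega)^2\big].
\end{equation*}
By \eqref{eq:z}, we have $\sum_x|z_{x+j}-z_x|^2\le C\ell^2/N$. So \eqref{eq:holder} shows that replacing $(v_x\cdot\omega)^2$ by $\sigma_x$ costs at most $C\ell N^{-1/4}$, which tends to zero.

The variable $\sigma_x$ is a quadratic form whose matrix has norm at most $C\ell^{-1/2}$. By Proposition \ref{prop:var}, $\|\sigma_x-\E\sigma_x\|_{L^2}\le C\ell^{-1/2}$. Moreover $\E\sigma_x=\ell^{-1}\sum_j\theta_{x+j}(\Sigma_t)$. Using \eqref{eq:lin}, \eqref{eq:z} and \eqref{eq:delta},
\begin{equation*}
\sqrt N\;\E\Big|\sum_x(\sigma_x-T_x)(z_x\cdot\omega)^2\Big|\le\frac CN\sum_x\|\sigma_x-T_x\|_{L^2}\le C\Big(\ell^{-1/2}+\delta_N+\frac\ell N\Big).
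\end{equation*}

We have shown that $\Gamma_t^N(G)-\sqrt NQ_\Xi(\omega)$ tends to zero in $L^1$. The mean of $Q_\Xi(\omega)$ is $\tr(\Xi\Sigma_t)$, and $\|\Xi\|^2\le\|\Xi\|_\op\tr\Xi\le CN^{-3/2}$ by \eqref{eq:W}. A last application of Proposition \ref{prop:var} gives $\sqrt N\|\bar Q_\Xi(t)\|_{L^2}\le CN^{-1/4}$.
\end{proof}

\subsection{The covariance of the long waves}
For bounded $f$, let
\begin{equation*}
\widetilde\Phi_f=J\Phi_fJ=\int_0^\infty e^{sB}V_f\,e^{sB^\top}\diff s .
\end{equation*}
On the modes seen by $\Xi$, the matrix $\Sigma_t$ is close to $\widetilde\Phi_T$ rather than to $D_T$.

\begin{lemma}\label{lem:long}
We have $\sqrt N\tr\big(\Xi(\Sigma_t-\widetilde\Phi_T)\big)\to0$.
\end{lemma}

\begin{proof}
Let $h=N^{5/4}$, and write $t(s)=t-sN^{-3/2}$ for $0\le s\le h$. For large $N$, $t(h)=t-N^{-1/4}$ is positive. Duhamel's formula for \eqref{eq:forward} and the definition of $\widetilde\Phi_T$ give
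\begin{equation*}
\Sigma_t-\widetilde\Phi_T=e^{hB}\big(\Sigma_{t(h)}-\widetilde\Phi_T\big)e^{hB^\top}+4\gamma\int_0^h\sum_x\big(\theta_x(\Sigma_{t(s)})-T_x\big)\,e^{sB}v_xv_x^\top e^{sB^\top}\diff s .
\end{equation*}
We multiply by $\sqrt N\,\Xi$, take the trace, and use $0\le\Xi\le CW/N$.

The matrix $\Sigma_{t(h)}-\widetilde\Phi_T$ has bounded operator norm. By Lemma \ref{lem:decay}, the first term thus contributes at most
\begin{equation*}
\frac C{\sqrt N}\tr\big(We^{hB}e^{hB^\top}\big)\le\frac C{\sqrt N}\sum_k\frac{e^{-cN^{1/4}Nk^2}}{1+Nk^2}\le\frac C{\sqrt N}+C\int_\R\frac{e^{-cN^{1/4}\xi^2}}{1+\xi^2}\,\diff\xi,
\end{equation*}
which tends to zero.

For the second term, note that $v_x^\top e^{sB^\top}We^{sB}v_x$ does not depend on $x$. It therefore equals $N^{-1}\tr(We^{sB}Se^{sB^\top})$. By \eqref{eq:delta}, the second term contributes at most
\begin{equation*}
\frac{C\delta_N}{\sqrt N}\int_0^\infty4\gamma\tr\big(We^{sB}Se^{sB^\top}\big)\,\diff s=\frac{C\delta_N}{\sqrt N}\tr\big(W\widetilde\Phi_1\big)\le\frac{C\delta_N}{\sqrt N}\tr W\le C\delta_N .\qedhere
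\end{equation*}
\end{proof}

\subsection{The limiting trace}

\begin{lemma}\label{lem:trace}
We have $\sqrt N\tr\big(EV_TE\,\widetilde\Phi_T\big)\to\cQ_T(G,G)$.
\end{lemma}

\begin{proof}
We show that, for continuous real $f$ and $g$,
\begin{equation}\label{eq:trace}
\sqrt N\tr\big(EV_fE\,\widetilde\Phi_g\big)\longrightarrow\frac1{2\pi\sqrt\gamma}\sum_\pm\int_0^\infty\!\!\int_\T f\,(\cR_\beta^\mp g)\,(\cR^\pm_\beta G-G)^2\,\diff u\,\sqrt\beta\,\diff\beta .
\end{equation}
Both sides are bilinear in $(f,g)$ and bounded by $C\|f\|_\infty\|g\|_\infty$. For the left side, split $f$ into its positive and negative parts and use \eqref{eq:dom}, \eqref{eq:W} and $\|\widetilde\Phi_g\|_\op\le\|g\|_\infty$. We may therefore assume that $f$ and $g$ are trigonometric polynomials.

By multilinearity, it is enough to study $\sqrt N\tr(E_{m_1}V_{m_2}E_{m_3}\widetilde\Phi_{m_4})$ for fixed $m_1,\dots,m_4$. For large $N$ this vanishes unless $m_1+\dots+m_4=0$. In that case it equals
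\begin{equation}\label{eq:riemann}
\frac1{\sqrt N}\sum_k\tr\Big[E_{m_1}(k_1)\;NV_{m_2}(k_2)\;E_{m_3}(k_3)\;\widetilde\Phi_{m_4}(k)\Big],
\end{equation}
where $k_j=k+2\pi(m_{j+1}+\dots+m_4)/N$. The ratios $\varpi(k_j)/\varpi(k)$ are bounded above and below. By \eqref{eq:blocks} and Lemma \ref{lem:Phi}(i), the summand is thus at most $C\varpi(k)\le C/(1+Nk^2)$ in modulus.

Let $\sqrt Nk\to\xi\ne0$, and put $\beta=\gamma\xi^2$ and $\rho_j^\pm=\beta/(\beta\mp2\pi im_j)$. Then $NV_{m_2}(k_2)\to2\beta\Pi$. Conjugation by $J$ exchanges $\Pi_+$ and $\Pi_-$, so Lemma \ref{lem:Phi}(ii) gives
\begin{equation*}
E_{m_j}(k_j)\to\sum_\pm(\rho_j^\pm-1)\Pi_\pm,\qquad\widetilde\Phi_{m_4}(k)\to\sum_\pm\rho_4^\mp\,\Pi_\pm .
\end{equation*}
We have $\tr(\Pi\,\Pi_\pm)=1/2$, and the points $\sqrt Nk$ have spacing $2\pi/\sqrt N$. By dominated convergence, \eqref{eq:riemann} converges to
\begin{equation*}
\frac1{2\pi}\int_\R\beta\sum_\pm(\rho_1^\pm-1)(\rho_3^\pm-1)\rho_4^\mp\,\diff\xi=\frac1{2\pi\sqrt\gamma}\int_0^\infty\sum_\pm(\rho_1^\pm-1)(\rho_3^\pm-1)\rho_4^\mp\,\sqrt\beta\,\diff\beta .
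\end{equation*}
This is the corresponding term in the Fourier expansion of the right side of \eqref{eq:trace}. The lemma is the case $f=g=T$.
\end{proof}

Proposition \ref{prop:le} follows from Lemmas \ref{lem:oneblock}, \ref{lem:long} and \ref{lem:trace}.

\appendix
\section{The damped wave equation in Fourier variables}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
The case $a=0$ is trivial. For $a\ne0$, the Hermitian matrix
\begin{equation*}
Y=\begin{pmatrix}\dfrac1{\gamma a^2}+\dfrac\gamma2&\dfrac i{2a}\\[2ex]-\dfrac i{2a}&\dfrac1{\gamma a^2}\end{pmatrix}
\end{equation*}
satisfies $B(k)^*Y+YB(k)=-I$. Its trace is positive and at most $Ca^{-2}$, and its determinant is at least $\gamma^{-2}a^{-4}$. Hence $ca^{-2}I\le Y\le Ca^{-2}I$. Along a solution of $\dot z=B(k)z$, we get $\frac{\diff}{\diff s}z^*Yz=-|z|^2\le-ca^2z^*Yz$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
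By \eqref{eq:blocks} and \eqref{eq:Phi}, $\Phi_m$ has type $m$, and $\Phi_m(k)=0$ if $ab=0$. If $ab\neq0$, the eigenvalues of $B(k)$ and $B(k')$ have negative real parts. Then $\Phi_m(k)$ is the unique solution $X$ of
\begin{equation*}
B(k')^*X+XB(k)=-2\gamma ab\,\Pi .
\end{equation*}
Substitution shows that this solution is
\begin{equation}\label{eq:explicit}
\Phi_m(k)=\frac{2\gamma ab}{d}\begin{pmatrix}\gamma ab(a^2+b^2)&ib(a^2-b^2)\\ia(a^2-b^2)&2\gamma a^2b^2\end{pmatrix},\qquad d=(a^2-b^2)^2+2\gamma^2a^2b^2(a^2+b^2).
\end{equation}
For $m=0$, we get $E_0(k)=0$ when $k\neq0$ and $E_0(0)=-I$. Moreover $\theta_x(E_0)=0$ and $\LL\Phi_0=0$. All the claims then hold with $\lambda^N_0=0$. We assume from now on that $m\neq0$.

\medskip

(i) The diagonal entries of $E_m(k)=\Phi_m(k)-I$ are
\begin{equation*}
E_{11}=-\frac{(a^2-b^2)^2}d,\qquad E_{22}=-\frac{(a^2-b^2)^2+2\gamma^2a^2b^2(a-b)^2}d .
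\end{equation*}
We use $(a^2-b^2)^2\le2(a-b)^2(a^2+b^2)$, $d\ge2\gamma^2a^2b^2(a^2+b^2)$ and $|a|,|b|\le2$. They give
\begin{equation*}
|E_{11}|+|E_{22}|\le C\frac{(a-b)^2}{a^2b^2},\qquad|E_{12}|+|E_{21}|\le C\frac{|a-b|}{|ab|}.
\end{equation*}
Let $\rho=|\kappa|/(Na^2)\in(0,\infty]$. If $|a|\ge2|\kappa|/N$, then $|b|\ge|a|/2$, and so $|a-b|/|ab|\le2\rho$. Otherwise $\rho\ge1/4$. In all cases $\|E_m(k)\|_\op\le2$, because $\|\Phi_m\|_\op\le1$. Therefore $\|E_m(k)\|\le C\min(1,\rho)$ and $|E_{22}|\le C\min(1,\rho)^2$. Since $\min(1,\rho)\le2|\kappa|\varpi(k)$, we obtain (i), together with
\begin{equation}\label{eq:E22}
|E_{22}|\le C\kappa^2\varpi(k)^2 .
\end{equation}

\medskip

(ii) If $\sqrt Nk\to\xi\neq0$, then $\sqrt Na$ and $\sqrt Nb$ tend to $\xi$, and $N(b-a)\to\kappa$. Hence $N^{3/2}(a^2-b^2)\to-2\xi\kappa$ and $N^3d\to4\xi^2(\kappa^2+\beta^2)$. By \eqref{eq:explicit},
\begin{equation*}
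\Phi_m(k)\longrightarrow\frac\beta{\beta^2+\kappa^2}\begin{pmatrix}\beta&-i\kappa\\-i\kappa&\beta\end{pmatrix}.
\end{equation*}
This matrix has the eigenvalue $\beta/(\beta\mp i\kappa)$ on the vector $(1,\mp1)$.

\medskip

(iii) The coordinates of $v_x$ in the plane $k$ are $\big(0,-ia\,(2N)^{-1/2}e^{-ik(x+1/2)}\big)$. For a matrix $F$ of type $m$, it follows that
\begin{equation*}
\theta_x(F)=(e_m)_x\,\frac1{2N}\sum_kab\,F_{22}(k).
\end{equation*}
We also have $\theta_x(D_m)=(e_m)_x\cos(\kappa/2N)$. By \eqref{eq:intertwine}, we get $\LL_N\Phi_m=-\frac{\lambda^N_m}{2\gamma}V_m$ with
\begin{equation*}
\lambda_m^N=2\gamma N^{3/2}\Big(1-\cos\frac\kappa{2N}\Big)-\frac\gamma{\sqrt N}\sum_kNab\,E_{22}.
\end{equation*}
This number is real, and complex conjugation shows that $\lambda^N_{-m}=\lambda^N_m$. The first term is at most $C\kappa^2N^{-1/2}$. Next, $N|ab|\le Na^2+|a||\kappa|\le C|\kappa|/\varpi(k)$, so \eqref{eq:E22} gives $|Nab\,E_{22}|\le C|\kappa|^3\varpi(k)$. With \eqref{eq:W}, this proves the bounds on $\lambda_m^N$ and $\theta_x(E_m)$. Finally, by (ii) and dominated convergence,
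\begin{equation*}
\lim_{N\to\infty}\lambda_m^N=\frac\gamma{2\pi}\int_\R\frac{\kappa^2\xi^2}{\kappa^2+\gamma^2\xi^4}\,\diff\xi=\frac{|\kappa|^{3/2}}{\sqrt{8\gamma}}=\lambda_m .\qedhere
\end{equation*}
\end{proof}

\end{document}
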